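# Weak 2-categories are unbiased bicategories: a proof from initiality alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leinster defined weak ω-categories as the algebras for the initial globular operad with contraction, $L$, and proved that the 2-dimensional ones are the unbiased bicategories. We give a short, self-contained proof that uses no trees, no truncated operads and no prior coherence theorem. The key observation is that the axioms of an unbiased bicategory make "functors equipped with an isomorphism to $n$-fold composition" into an operad. The universal property of $L$ then supplies the coherence.

## 1. Introduction

**Theorem (Leinster).** *The category of globular operads with contraction has an initial object $L$. The category $\mathbf{Wk\text{-}2\text{-}Cat}$ of 2-dimensional $L$-algebras is equivalent to the category $\mathbf{UBicat}_{\mathrm{str}}$ of small unbiased bicategories and unbiased strict functors.*

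The equivalence is Theorem 4.8.3 of [1], the concluding theorem of that thesis. The existence of $L$ is its Proposition 4.1.2. We prove both. The comparison of unbiased with classical bicategories [1, Theorem 1.3.1] is a separate result, which is neither used nor reproved here.

### Previous proofs

The proof in [1] has five parts.

1. It obtains $L$ from a free multicategory theorem and Kelly's theorem [8] on combining finitary monads (Appendices B and D).
2. It develops change of base, $n$-operads and precontractions, in order to replace $L$ by a 2-dimensional operad $L_2$ (§§3.2 and 4.7).
3. It computes $L_2$ in terms of the operad of trees (§4.8).
4. It proves a coherence theorem for unbiased bicategories by recursions and inductions on trees (§A.1).
5. It matches the two descriptions, leaving "all reasonable coherence axioms" to the reader (§4.8).

The simplest proof I know of is the revision in Leinster's book [2, §9.4]. It makes the last part a lemma about plain operads (Lemma 9.4.2), but still rests on the theory of $n$-operads and on the coherence theorem for trees. Griffiths [7] describes $L_2$ by a presentation. Cheng [5] constructs $L$ dimension by dimension, and Dean, Finster, Markakis, Reutter and Vicary [6] describe its monad by an inductive type.

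### What is new

The main new step is Lemma 4, a four-line calculation that attaches an operad $Q$ to each unbiased bicategory. Initiality of $L$ gives a unique map from the 1-dimensional part of $L$ to $Q$. The existence of this map makes the bicategory an $L$-algebra. Its uniqueness shows that every 2-dimensional $L$-algebra arises in this way.

This replaces parts 3 and 4: we never need to know what the cells of $L$ are. We also work with $L$ directly, so the machinery of part 2 is not needed, and part 5 becomes a single explicit equation. Part 1 is replaced by Freyd's standard initial object argument [9, §V.6], for which no novelty is claimed.

Two ideas are kept from Leinster: extending a plain operad trivially to higher dimensions, and passing through an indiscrete operad of categories. The operad $Q$ is an analogue of the slice of a monoidal category over a monoid. Proving coherence by isomorphisms to a normal form is a classical idea; see [10]. The formulation of unbiased structures inside an operad of categories is discussed in [11].

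## 2. Definitions

### Pasting diagrams

A globular set $X$ has sets $X_k$ of $k$-cells and maps $s,t:X_{k+1}\to X_k$ with $ss=st$ and $ts=tt$. Two $k$-cells are *parallel* if $k=0$ or if they have the same source and the same target. We call $X$ *2-dimensional* if, for every $k\ge2$, the maps $s,t:X_{k+1}\to X_k$ are equal and bijective.

For $a,b\in X_0$, the cells of positive dimension running from $a$ to $b$ form a globular set $X(a,b)$, with dimensions lowered by one. The free strict ω-category monad $(T,\eta,\mu)$ is given, by recursion on dimension, by

$$
(TX)_0=X_0,\qquad (TX)(a,b)=\coprod_{n\ge0}\ \coprod_{a=a_0,\dots,a_n=b}\ \prod_{i=1}^nT\big(X(a_{i-1},a_i)\big). \tag{1}
$$

This is the standard description by pasting diagrams [3, 4]: take the free structure on each $X(a,b)$, and then take paths. Composition along 0-cells is juxtaposition of tuples, and the other compositions are componentwise. The map $\mu$ composes a diagram of cells of $TX$.

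We call $n$ in (1) the *width* of a cell. The *shape* of a cell is its image in $T\mathbf 1$, where $\mathbf 1$ is the terminal globular set. Induction on dimension shows that:

- each cell of $TX$ involves only finitely many cells of $X$;
- $TX$ is countable if $X$ is;
- in $T\mathbf 1$ the maps $s$ and $t$ are equal. We write $\partial$ for both.

A 1-cell of $TX$ is a *path* of 1-cells. A *column* of $X$ is a string of 2-cells $f^0\Rightarrow\dots\Rightarrow f^\ell$ with $\ell\ge0$. A 2-cell of $TX$ is an *array*, that is, a tuple $(y_1,\dots,y_n)$ of horizontally adjacent columns. Arrays are composed vertically by *stacking*, column by column. A *row* is an array all of whose columns have length one. An empty path or array always carries its 0-cell.

### Globular operads

A *collection* is a globular set $C$ with an *arity* map $d:C\to T\mathbf 1$. For a globular set $X$, put

$$C\triangleleft X=C\times_{T\mathbf 1}TX .$$

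Its cells are the pairs $(\xi,x)$ in which the arity of $\xi$ is the shape of $x$. If $D$ is a collection, so is $C\triangleleft D$, with $d(\xi,z)=\mu(Td(z))$. Also $\mathbf 1$ is a collection, via $\eta$.

A *globular operad* is a collection $C$ with maps of collections $e:\mathbf 1\to C$ and $m:C\triangleleft C\to C$ satisfying the unit and associativity laws. An *algebra* is a globular set $X$ with a globular map $h:C\triangleleft X\to X$ such that

$$
h(e,\eta x)=x,\qquad
h\big(\xi,Th(z)\big)=h\big(m(\xi,T\mathrm{pr}_1(z)),\ \mu(T\mathrm{pr}_2(z))\big) \tag{2}
$$

for all cells $x$ of $X$ and $(\xi,z)$ of $C\triangleleft(C\triangleleft X)$. Maps of algebras are globular maps commuting with $h$.

A *contraction* on $C$ chooses a cell $\kappa_\pi(\xi,\xi'):\xi\to\xi'$ of arity $\pi$, for every cell $\pi$ of $T\mathbf 1$ of positive dimension and every parallel pair $\xi,\xi'$ of arity $\partial\pi$. Maps of operads with contraction preserve $d,e,m$ and $\kappa$.

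### Unbiased bicategories

A *plain operad* is a non-symmetric operad of sets. We write $\theta(\theta_1,\dots,\theta_n)$ for its substitution and $1$ for its unit. A *Cat-operad* is a non-symmetric operad of categories, so its substitution is functorial:

$$
(v\circ u)(v_1\circ u_1,\dots,v_n\circ u_n)=v(v_1,\dots,v_n)\circ u(u_1,\dots,u_n). \tag{3}
$$

The name of an object also denotes its identity arrow.

A *Cat-graph* $B$ is a set $B_0$ together with a small category $B(a,b)$ for each $a,b\in B_0$. A map of Cat-graphs consists of a function on these sets and functors on these categories. Put

$$B^{(n)}=\coprod_{a_0,\dots,a_n}B(a_0,a_1)\times\dots\times B(a_{n-1},a_n).$$

Let $E_B(n)$ be the category of functors $B^{(n)}\to B^{(1)}$ that send each summand into the corresponding $B(a_0,a_n)$, with natural transformations as arrows. Substitution of functors makes $E_B$ a Cat-operad.

An *unbiased bicategory* is a Cat-graph $B$ with objects $c_n\in E_B(n)$ for $n\ge 0$, and isomorphisms

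$$\gamma:c_n(c_{k_1},\dots,c_{k_n})\to c_{k_1+\dots+k_n},\qquad \iota:1\to c_1,$$

satisfying, for all choices of the suppressed indices,

$$\gamma\circ c_n(\gamma,\dots,\gamma)=\gamma\circ\gamma(c,\dots,c), \tag{A}$$

$$\gamma\circ c_n(\iota,\dots,\iota)=\mathrm{id}_{c_n}=\gamma\circ\iota(c_n). \tag{U}$$

A map $g:B\to B'$ of Cat-graphs *carries* an object or arrow $F$ of $E_B(n)$ to an object or arrow $F'$ of $E_{B'}(n)$ if $g^{(1)}F=F'g^{(n)}$. This relation is stable under domains, composites, inverses and substitution. An *unbiased strict functor* is a map that carries $c_n,\gamma,\iota$ to $c_n',\gamma',\iota'$.

These are the definitions of [1, §1.2], with strings of 1-cells written from left to right.

## 3. The operad $L$ and its 1-cells

Call a subcollection of an operad with contraction *closed* if it contains the units and is closed under $m$ and $\kappa$. It is then itself an operad with contraction.

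**Lemma 1.** *There is an initial operad with contraction $L$, and it has exactly one 0-cell.*

*Proof.* Every operad with contraction $C$ has a least closed subcollection $C^\circ$, and $C^\circ$ is countable. To see this, start with the units, and repeatedly adjoin all composites and contraction cells of the cells already present. Each stage is a countable subcollection. The union of this sequence is closed, because each composite or contraction involves finitely many cells.

Choose one representative of each isomorphism class of countable operads with contraction. Let $M$ be their product over $T\mathbf 1$, with componentwise structure, and put $L=M^\circ$. For any $C$ there is a map $L\to M\to C^\circ\to C$. The cells on which two maps $L\to C$ agree form a closed subcollection, which must be all of $L$. So $L$ is initial.

Let $e_0$ be the unit 0-cell of $L$. Let $L'$ consist of $e_0$ and all cells running from $e_0$ to $e_0$. It contains the units and is closed under $\kappa$. It is closed under the globular map $m$, because the only 0-cell of $L'\triangleleft L'$ is $(e_0,e_0)$, and $m(e_0,e_0)=e_0$. Hence $L'=L$. ∎

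For a collection $Y$, write $Y(n)$ for its set of 1-cells whose arity has width $n$. Put $P(n)=L(n)$. Since $L$ has one 0-cell, any list of its 1-cells is a path. So the operad structure of $L$ in dimension 1 makes $P$ a plain operad. The contraction gives distinguished elements

$$\nu_n=\kappa_{\pi}(e_0,e_0)\in P(n),$$

where $\pi$ is the path of width $n$ in $T\mathbf 1$.

**Lemma 2.** *For every plain operad $Q$ with chosen elements $q_n\in Q(n)$, $n\ge0$, there is a unique operad map $P\to Q$ sending each $\nu_n$ to $q_n$. In particular, a suboperad of $P$ containing every $\nu_n$ is all of $P$.*

*Proof.* Define a collection $\widehat Q$ with one 0-cell as follows. For $k\ge1$, a $k$-cell of arity $\pi$ is a triple $(\pi,q,q')$ with $q,q'\in Q(n)$, where $n$ is the width of $\pi$. When $k=1$ we require $q=q'$. When $k=2$ the source and target are $(\partial\pi,q,q)$ and $(\partial\pi,q',q')$. When $k>2$ both are $(\partial\pi,q,q')$.

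For any collection $Y$, a family of functions $g:Y(n)\to Q(n)$ extends uniquely to a map of collections $Y\to\widehat Q$. Indeed, a cell $y$ with 1-dimensional source $y^-$ and 1-dimensional target $y^+$ must go to $(dy,gy^-,gy^+)$, and this formula commutes with $s$ and $t$.

Thus maps of collections into $\widehat Q$ can be defined, and their equality tested, on 1-cells alone. It follows that the unit and substitution of $Q$ extend uniquely to a globular operad structure on $\widehat Q$. It also follows that globular operad maps $L\to\widehat Q$ are the same as plain operad maps $P\to Q$.

Give $\widehat Q$ the contraction that chooses $q_n$ in dimension 1. In higher dimensions there is exactly one choice, so every map into $\widehat Q$ preserves the contraction there. Hence a map $L\to\widehat Q$ preserves contractions exactly when $\nu_n\mapsto q_n$ for all $n$. The first claim now follows from initiality.

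For the second claim, let $Q\subseteq P$ contain every $\nu_n$. The composite $P\to Q\subseteq P$ is the identity by uniqueness, so $Q=P$. ∎

## 4. Two-dimensional algebras are actions

Let $\widetilde P(n)$ be the category with object set $P(n)$ and exactly one arrow $\theta\to\theta'$ for each pair of objects. These categories form a Cat-operad $\widetilde P$.

An *action* on a Cat-graph $B$ is a map of Cat-operads $\rho:\widetilde P\to E_B$. Equivalently, it is a family of endpoint-preserving functors $\widetilde P(n)\times B^{(n)}\to B^{(1)}$, written $(\varphi,r)\mapsto\varphi\cdot r$, such that on objects and on arrows

$$
1\cdot(\alpha)=\alpha,\qquad
\varphi\cdot(\varphi_1\cdot r_1,\dots,\varphi_n\cdot r_n)=\varphi(\varphi_1,\dots,\varphi_n)\cdot(r_1\cdots r_n). \tag{4}
$$

Here $r_1\cdots r_n$ denotes juxtaposition. A *map of actions* is a map of Cat-graphs that carries $\rho(\varphi)$ to $\rho'(\varphi)$ for every object or arrow $\varphi$.

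**Proposition 3.** *$\mathbf{Wk\text{-}2\text{-}Cat}$ is equivalent to the category of Cat-graphs with an action.*

*Proof.* Fix a 2-dimensional globular set $X$. We determine the algebra structures $h:L\triangleleft X\to X$. By Lemma 1 and the unit law, $h$ must be given on 0-cells by $h(e_0,a)=a$. On 1-cells write $h(\theta,p)=\theta\cdot p$.

**The data.** A globular map $Y\to X$ is the same as a map defined in dimensions $\le2$ that identifies the source and target of each 3-cell of $Y$. In particular, equations between maps into $X$ need only be checked in dimensions $\le 2$.

Take $Y=L\triangleleft X$. By (1), a 3-cell of $TX$ is an array whose entries are strings of 3-cells of $X$. Every 3-cell of $X$ has equal source and target, so the same holds in $TX$. The source and target of a 3-cell of $L\triangleleft X$ therefore have the form $(\xi,x)$ and $(\xi',x)$, with $\xi,\xi'$ parallel. Every such pair occurs: use the identity 3-cell on $x$ and a contraction cell from $\xi$ to $\xi'$.

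So the condition on $h$ is that, for each array $x$, the 2-cell $h(\xi,x)$ depends on $\xi$ only through the arrow $s\xi\to t\xi$ of $\widetilde P$. If $x$ has width $n$, the contraction shows that every arrow of $\widetilde P(n)$ arises from some $\xi$ of the required arity. Thus the remaining data of $h$ are 2-cells

$$\varphi\cdot x:\ \theta\cdot sx\Rightarrow\theta'\cdot tx,$$

one for each arrow $\varphi:\theta\to\theta'$ of $\widetilde P(n)$ and each array $x$ of width $n$.

**The laws.** In dimension 0 the laws (2) hold automatically, and in dimension 1 they are (4) on objects. In dimension 2 the unit law is $1\cdot(\alpha)=\alpha$.

To write out associativity, note that a column $z$ of $L\triangleleft X$ determines a string
$$(\varphi^1,x^1),\dots,(\varphi^\ell,x^\ell)$$
of composable arrows $\varphi^j$ of some $\widetilde P(k)$ and stackable arrays $x^j$ of width $k$. Every such string occurs. We write:

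- $hz$ for the column $(\varphi^1\cdot x^1,\dots,\varphi^\ell\cdot x^\ell)$ of $X$;
- $\varphi_z$ for the composite of the $\varphi^j$;
- $x_z$ for the stack of the $x^j$.

If $\ell=0$, then $z$ is just a 1-cell $(\theta,p)$. In that case $hz$ is the empty column at $\theta\cdot p$, and $\varphi_z$ and $x_z$ are the identities on $\theta$ and $p$.

Since $m$ preserves sources and targets, associativity in dimension 2 reads

$$
\varphi\cdot(hz_1,\dots,hz_n)=\varphi(\varphi_{z_1},\dots,\varphi_{z_n})\cdot(x_{z_1}\cdots x_{z_n}). \tag{5}
$$

**From an algebra to an action.** For a column $y$ of $X$, put $[y]=1\cdot(y)$. For an array $x=(y_1,\dots,y_n)$, let $[x]$ be the row $([y_1],\dots,[y_n])$. We use four cases of (5).

1. Take $n=1$, with $\varphi$ and all $\varphi^j$ equal to $1$. This says that $[([y^1],\dots,[y^\ell])]=[y]$, where $y$ is the stack of the columns $y^j$. Together with $[(\alpha)]=\alpha$, it makes the 1-cells and 2-cells from $a$ to $b$ a category in which $[y]$ is the composite of $y$. We obtain a Cat-graph $B$. The arrows of $B^{(n)}$ are the rows of width $n$.

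2. Let $z_i$ have the single entry $(1,(y_i))$. This gives $\varphi\cdot[x]=\varphi\cdot x$.

3. Take $n=1$ and $\varphi=1$, and let $z$ have entries $(\varphi^j,r^j)$ with each $r^j$ a row. Using case 2, we get
$$(\varphi^\ell\cdot r^\ell)\circ\dots\circ(\varphi^1\cdot r^1)=(\varphi^\ell\circ\dots\circ\varphi^1)\cdot(r^\ell\circ\dots\circ r^1).$$
For $\ell=0$ and $\ell=2$, this says that $(\varphi,r)\mapsto\varphi\cdot r$ is a functor.

4. Let $z_i$ have the single entry $(\varphi_i,r_i)$, with $r_i$ a row. This gives the second equation of (4) on arrows.

So we have an action on $B$.

**From an action to an algebra.** Suppose we are given category structures on the homs of $X$, and an action. Let $[y]$ denote the composite of a column $y$, and define $\varphi\cdot x=\varphi\cdot[x]$ for all arrays $x$. The unit law and the laws in dimension 1 are part of (4). Functoriality gives $[hz]=\varphi_z\cdot[x_z]$, so (5) is (4) with $\varphi_i=\varphi_{z_i}$ and $r_i=[x_{z_i}]$.

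These two constructions are mutually inverse, by case 2 and the unit law. Each structure is given in terms of the other by the formulas above, so a globular map preserves one exactly when it preserves the other.

Finally, 2-dimensional globular sets with category structures on their homs form a category equivalent to that of Cat-graphs. To pass from a Cat-graph to a globular set, take the disjoint union of the homs and repeat the set of 2-cells in all higher dimensions. ∎

## 5. Actions are unbiased bicategories

Let $(B,c,\gamma,\iota)$ be an unbiased bicategory. Define

$$Q(n)=\{\text{isomorphisms } u:F\to c_n \text{ in } E_B(n),\text{ with } F \text{ arbitrary}\},$$

$$u\star(u_1,\dots,u_n)=\gamma\circ u(u_1,\dots,u_n).$$

**Lemma 4.** *$Q$ is a plain operad with substitution $\star$ and unit $\iota$.*

*Proof.* We abbreviate a list by its general term. Put $w=u(u_i(u_{ij}))=(u(u_i))(u_{ij})$. By (3),

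$$
\begin{aligned}
u\star(u_i\star(u_{ij}))&=\gamma\circ c_n(\gamma,\dots,\gamma)\circ w,\\
(u\star(u_i))\star(u_{ij})&=\gamma\circ\gamma(c,\dots,c)\circ w,\\
u\star(\iota,\dots,\iota)&=\gamma\circ c_n(\iota,\dots,\iota)\circ u,\\
\iota\star(u)&=\gamma\circ\iota(c_n)\circ u.
\end{aligned}
$$

The first two lines agree by (A). The last two equal $u$ by (U). ∎

**Proposition 5.** *The category of Cat-graphs with an action is isomorphic to $\mathbf{UBicat}_{\mathrm{str}}$.*

*Proof.* An action $\rho$ on $B$ *induces* an unbiased bicategory structure by

$$
c_n=\rho(\nu_n),\qquad
\gamma=\rho\big(\nu_n(\nu_{k_1},\dots,\nu_{k_n})\to\nu_{k_1+\dots+k_n}\big),\qquad
\iota=\rho(1\to\nu_1). \tag{6}
$$

The arrows $\gamma$ and $\iota$ are invertible and satisfy (A) and (U), because in $\widetilde P$ all arrows are invertible and parallel arrows are equal. We show that each unbiased bicategory structure on $B$ is induced by exactly one action.

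**Existence.** By Lemmas 2 and 4, there is a unique operad map $P\to Q$, written $\theta\mapsto u_\theta$, with $u_{\nu_n}=\mathrm{id}_{c_n}$. Define

$$
\rho(\theta)=\operatorname{dom}u_\theta,\qquad \rho(\theta\to\theta')=u_{\theta'}^{-1}\circ u_\theta. \tag{7}
$$

This is a functor in each arity. We have

$$u_1=\iota,\qquad u_{\theta(\theta_i)}=\gamma\circ u_\theta(u_{\theta_i}).$$

Taking domains shows that $\rho$ preserves the unit and substitution of objects. For arrows $\varphi:\theta\to\theta'$ and $\varphi_i:\theta_i\to\theta_i'$, equation (3) gives

$$
\rho(\varphi(\varphi_i))=\big(u_{\theta'}(u_{\theta_i'})\big)^{-1}\circ\gamma^{-1}\circ\gamma\circ u_\theta(u_{\theta_i})=\rho(\varphi)\big(\rho(\varphi_i)\big).
$$

So $\rho$ is an action. It induces the given structure, because $u_{\nu_n}=\mathrm{id}_{c_n}$, $u_{\nu_n(\nu_{k_i})}=\gamma$ and $u_1=\iota$.

**Uniqueness.** Let $\sigma$ be any action inducing the given structure. For $\theta\in P(n)$ put $v_\theta=\sigma(\theta\to\nu_n)\in Q(n)$. Then $v_1=\iota$ and $v_{\nu_n}=\mathrm{id}_{c_n}$. Applying $\sigma$ to the composite

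$$\theta(\theta_1,\dots,\theta_n)\to\nu_n(\nu_{k_1},\dots,\nu_{k_n})\to\nu_{k_1+\dots+k_n}$$

gives $v_{\theta(\theta_i)}=v_\theta\star(v_{\theta_i})$. So $v$ is an operad map $P\to Q$, and $v=u$ by Lemma 2. Hence $\sigma(\theta\to\theta')=v_{\theta'}^{-1}\circ v_\theta=\rho(\theta\to\theta')$, and $\sigma=\rho$.

**Maps.** By (6), a map of actions is an unbiased strict functor. Conversely, let $g:B\to B'$ be an unbiased strict functor. Consider those $\theta\in P$ for which $g$ carries $u_\theta$ to $u'_\theta$. They include each $\nu_n$, since $g$ preserves $c_n$. They include $1$, since $g$ preserves $\iota$. They are closed under substitution, since $g$ preserves $\gamma$. By Lemma 2 they are all of $P$. By (7), $g$ is a map of actions. ∎

Lemma 1 and Propositions 3 and 5 together prove the Theorem. ∎
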